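\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\Ipre}{\mathcal{I}_{\mathrm{pre}}}
\newcommand{\Ipost}{\mathcal{I}_{\mathrm{post}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\allowdisplaybreaks

\begin{document}

\title[Special pre-Jordan and post-Jordan identities]
{The Special Identities of Pre-Jordan and Post-Jordan Algebras Have No Finite Basis}
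\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, over any field of characteristic not 2, the polynomial identities of the pre-Jordan
product in dendriform algebras have no finite basis, and neither do those of the Jordan and
pre-Jordan products in tridendriform algebras.
No finite set of these identities implies all those in one variable,
and no set in a bounded number of variables implies all of them.
Both statements persist after adding the splittings of all identities of special Jordan algebras.
Thus the commutative square of operads conjectured by Bagherzadeh, Bremner and Madariaga fails
for the Jordan product, and finitely many extra relations cannot repair it.
We deduce that the Jordan product and the operator in associative Rota--Baxter algebras have no
finite basis of identities.
In characteristic 0 we obtain the same conclusion for polynomial matrices of any sufficiently large
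fixed size under the product $f\int g + (\int g) f$.
The proofs use no computer calculations.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Split versions of the Jordan product}

The commutator in associative algebras obeys no laws beyond those of Lie algebras.
The anticommutator is harder to understand: besides the Jordan axioms it satisfies special identities,
which begin in degree 8 \cite{Glennie}.
Both operations have versions in dendriform and tridendriform algebras, where the associative product
is a sum of two or three operations.
On the Jordan side these are
\[
a \bullet b = a \prec b + b \succ a, \qquad a \circ b = a \curlywedge b + b \curlywedge a .
\]
Their identities of degree at most 4 define pre-Jordan algebras \cite{HNB} and post-Jordan algebras
\cite{BBM,BBGN}.
Let $\Ipre$ be the set of all identities of $\bullet$ in dendriform algebras, and $\Ipost$ the set of all
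identities of $\circ,\bullet$ in tridendriform algebras.

Two ways of finding these sets have been proposed.
One is to compute new identities one degree at a time \cite{BBM,BM}.
The other is to split the identities of special Jordan algebras (Definition \ref{splitdef}); the conjecture
in \cite[\S7.2]{BBM} predicts that this gives everything.
We show that the first process never ends, even when all identities supplied by the second are granted
in advance.

\subsection{Overview of results and methods}

The base field $\F$ has characteristic not 2.

\begin{theorem}\label{main}
Let $\Id$ be $\Ipre$ or $\Ipost$. Then $\Id$ has no finite basis. More precisely, for every $n \ge 1$:
\begin{enumerate}
\item[(a)]
$\Id$ contains an identity in one variable, of degree $2n+741$, which does not follow from the members
of $\Id$ of degree at most $2n+1$.
\item[(b)]
$\Id$ contains an identity which does not follow from the members of $\Id$ in fewer than $n$ variables.
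\end{enumerate}
Both statements remain true if the splittings of all identities of special Jordan algebras are added to
the identities assumed.
\end{theorem}

The same phenomenon occurs for matrices of a fixed size.

\begin{theorem}\label{matrices}
Let $\F$ have characteristic $0$. For all sufficiently large $s$, the space $M_s(\F[t])$ with the product
$f \bullet g = f \int_0^t g + \big(\int_0^t g\big) f$ has no finite basis of identities.
More generally, no variety which contains this algebra and satisfies $\Ipre$ is finitely based.
\end{theorem}

Consequences for operads and for Rota--Baxter algebras are given in \S\ref{consequences}.

\subsubsection{Methods}
The tetrad $\{a,b,c,d\} = abcd + dcba$ is not a Jordan polynomial, but it becomes one when an argument
is one of Zelmanov's tetrad eaters \cite{MZ,Zelmanov}.
A dendriform algebra carries a formal integration, and a tetrad of four integrals of tetrad eaters can be
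written in terms of $\bullet$.
This property survives when the four arguments are transported by a formal flow of inner automorphisms.
The homogeneous components of the transported tetrads give a sequence of identities $f_n$ (\S\ref{family}).

To show that $f_n$ is new, we must construct an algebra satisfying all identities of low degree, although
we do not know these identities.
We use a linear form given by iterated integrals along a commutator of $n$ infinitesimal loops in a Clifford
algebra (\S\ref{form}).
It detects the $n$-th component of a transported tetrad.
Each loop uses up two arguments, so on expressions with at most $2n$ arguments the form agrees with one
that vanishes on all associative products. This yields the required algebra (\S\ref{test}).

\subsubsection{Terminology and notation}
The \emph{degree} of a monomial is its number of arguments, counted with repetition; for multilinear
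monomials this is the arity.
In an associative algebra we write $a \cdot b = ab+ba$ and $[a,b] = ab-ba$.
A \emph{Jordan subalgebra} is a subspace closed under $a \cdot b$, and a Jordan algebra is \emph{special}
if it is isomorphic to such a subspace.
Algebras and homomorphisms need not be unital.

\subsection{Results of this paper in context}

For the Lie analogues of $\bullet$ and $\circ$, all identities follow from those of degree at most 3, by the
Poincar\'e--Birkhoff--Witt theorems of \cite{Dotsenko,DT,Gubarev}.
For dialgebras and trialgebras in characteristic 0, special identities are obtained by replicating those of
ordinary algebras \cite{GK,KV}.
Gubarev and Kolesnikov \cite{GK} raised the corresponding questions for split algebras.
Bremner and Madariaga \cite{BM} showed by computer that $\Ipre$ has no new members in degrees 5, 6, 7
and has new members in degree 8.
Bagherzadeh, Bremner and Madariaga \cite{BBM} determined $\Ipost$ through degree 6.

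The use of tetrads as obstructions to speciality goes back to Cohn \cite{Cohn}.
Sverchkov \cite{Sverchkov} proved that special Jordan algebras cannot be defined by
\emph{quasi-identities} in a bounded number of variables; our results concern identities.
Theorem \ref{main}(a) contrasts with Shirshov's theorem \cite{Shirshov} that ordinary Jordan algebras
have no special identities in two variables.

\section{Preliminaries on split algebras}

\subsection{Dendriform and tridendriform algebras}

We state the definitions by means of the doubling construction of \cite{GK}.

\begin{definition}
\cite{Loday,LRtri}.
Let $T$ be a vector space with bilinear operations $\prec,\curlywedge,\succ$, and put
$ab = a \prec b + a \curlywedge b + a \succ b$.
Let $T' = \{a' \mid a \in T\}$ be a copy of $T$. Extend the product to the \textbf{double}
$\widehat T = T \oplus T'$ by
\[
a'b = (a \prec b)', \qquad ab' = (a \succ b)', \qquad a'b' = (a \curlywedge b)'.
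\]
Then $T$ is \textbf{tridendriform} if $\widehat T$ is associative, and \textbf{dendriform} if in addition
$\curlywedge = 0$.
\end{definition}

The seven cases of associativity with a primed factor are the usual seven axioms, and the remaining case
is their sum.
The map $a \mapsto a + a'$ is a homomorphism of associative algebras $T \to \widehat T$.
In the dendriform case $(ab)' = a'b + ab'$.

\begin{definition}\label{splitdef}
Let $C$ be a vector space with bilinear operations $\circ$ (commutative) and $\bullet$.
If only $\bullet$ is given, we take $\circ = 0$.
Make $\widehat C = C \oplus C'$ a commutative algebra by
\[
a \cdot b = a \bullet b + b \bullet a + a \circ b, \qquad a' \cdot b = (a \bullet b)', \qquad
a' \cdot b' = (a \circ b)'.
\]
The \textbf{splittings} of an identity for one commutative product are the identities in $\circ,\bullet$
which express that $\widehat C$ satisfies it.
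\end{definition}

For multilinear identities these are the trisuccessors (or the disuccessors, if $\circ = 0$) of \cite{BBGN};
see \cite[\S3]{GK}.
If $C$ is a subspace of a tridendriform algebra $T$ closed under $\circ$ and $\bullet$, then $\widehat C$ is
a Jordan subalgebra of $\widehat T$.

\subsection{Free dendriform algebras}

Let $X$ be a finite set.
Let $T = T(X)$ be the free tridendriform algebra, and $P \subseteq T$ the subspace generated by $X$ under
$\circ,\bullet$.
Let $D = D(X)$ be the free dendriform algebra, and $G = G(X) \subseteq D$ the subspace generated by $X$
under $\bullet$.
The natural map $T \to D$ sends $P$ onto $G$; we use the same symbol for an element and its image.
We write $D^2$ for the span of all associative products $ab$, and $D_+ = \F 1 \oplus D$.

\begin{lemma}\label{free}
\cite{Loday,LR}.
\begin{enumerate}
\item[(i)]
$D$ has a basis of planar binary trees with vertices labelled by $X$; the tree with root $y$ and subtrees
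$a,b$ is $a \succ y \prec b$, where empty subtrees are omitted.
Hence $D'$ is the free bimodule $D_+ \otimes \F X' \otimes D_+$.
\item[(ii)]
$D$ is a free graded associative algebra. Hence every homogeneous basis of a graded complement to $D^2$
is a free generating set.
\end{enumerate}
\end{lemma}

Statement (ii) is proved in \cite{LR} for one generator. The general case follows because
$D(X)_m = D(x)_m \otimes (\F X)^{\otimes m}$, with concatenation in the second factor.

The rules $y^* = y$ ($y \in X$) and $(a \prec b)^* = b^* \succ a^*$ define an involution of $D$.
It reverses associative products and fixes every element of $G$.

\subsection{Algebras of paths}

The following is an algebraic form of the iterated integrals of Chen \cite{Chen}, with initial conditions.
For a finite alphabet $\CC$, let $\Sh = \Sh(\CC)$ be the span of all words with the commutative shuffle
product $\sh$, and let $\Sh_{>0}$ be the span of the nonempty words.
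Let $A$ be an associative algebra.
For $p \in A \otimes \Sh$, let $p(0) \in A$ be the coefficient of the empty word.
For $c \in \CC$, let $\partial_c$ delete the last letter of a word if that letter is $c$, and send other words to 0.
Each $\partial_c$ is a derivation, and $p$ is determined by $p(0)$ and the $\partial_c p$, which can be
prescribed freely.
Define $p \prec q$, $p \succ q$, $p \bullet q$ to have constant term 0 and
\[
\partial_c (p \prec q) = (\partial_c p)\, q, \qquad
\partial_c (p \succ q) = p\, (\partial_c q), \qquad
\partial_c (p \bullet q) = (\partial_c p) \cdot q .
\]
The last rule makes sense in $J \otimes \Sh$ for any Jordan algebra $J$.

\begin{definition}
Let $D_1$ be a dendriform algebra and $\varphi\colon D_1 \to A$ a homomorphism of associative algebras.
The \textbf{algebra of paths} is
\[
\Path(\varphi) = \{ (f,p) \in D_1 \times (A \otimes \Sh) \mid p(0) = \varphi(f) \},
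\]
with $(f,p) \prec (g,q) = (f \prec g,\ \varphi(f \prec g) + p \prec q)$, and likewise for $\succ$.
\end{definition}

The sum of the two operations is $(fg,pq)$.
The dendriform axioms hold, as one sees by comparing constant terms and applying $\partial_c$.
Taking $D_1 = 0$ shows that $A \otimes \Sh_{>0}$ is dendriform.

Now take $D_1 = D(X)$, and for $y \in X$ choose $\Phi(y) \in A \otimes \Sh$ with constant term $\varphi(y)$.
Then $y \mapsto (y,\Phi(y))$ extends to a dendriform homomorphism $f \mapsto (f,\Phi(f))$ from $D$ to
$\Path(\varphi)$. The definitions give the following rules.

\begin{lemma}\label{develop}
The map $\Phi$ is a homomorphism of associative algebras, and
\[
\Phi(f)(0) = \varphi(f), \qquad \Phi(f \bullet g) = \varphi(f \bullet g) + \Phi(f) \bullet \Phi(g).
\]
For each $c \in \CC$, the map $f + g' \mapsto \Phi(f) + \varepsilon\, \partial_c \Phi(g)$ is a homomorphism
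$\Phi_c \colon \widehat D \to (A \otimes \Sh)[\varepsilon]$, where $\varepsilon^2 = 0$.
\end{lemma}

A noncommutative polynomial $\xi$ in $\CC$ defines a linear form on $\Sh$, sending a word to its
coefficient in $\xi$, and hence a map $\ell_\xi \colon A \otimes \Sh \to A$.

\begin{lemma}\label{ree}
\cite{Ree}.
If $\xi$ is a Lie polynomial, then $\ell_\xi$ vanishes on products of two elements of $A \otimes \Sh_{>0}$.
\end{lemma}

\section{An infinite family of identities}\label{family}

In this section we construct the identities of Theorem \ref{main}.

\subsection{Tetrad eaters}

The next lemma is a variant of Zelmanov's construction \cite{MZ,Zelmanov}. We include a proof.

\begin{lemma}\label{eater}
Let $J$ be a Jordan subalgebra of an associative algebra. For $a,b,c \in J$ put
\[
r = r(a,b,c) = [\, (\delta^2 c)^2, \delta c \,], \qquad \delta = \ad\, [a,b].
\]
Every tetrad with one argument in $[r,J]$ and three arguments in $J$ belongs to $J$.
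\end{lemma}

\begin{proof}
Congruences are modulo $J$, and $y,z,y_1,z_1$ denote elements of $J$. Let $L = [J,J]$.
Recall that $yzy \in J$, $[L,J] \subseteq J$, $[L,L] \subseteq L$, and
$[y,z]^2 = y \cdot (zyz) - yz^2y - zy^2z \in J$.
A tetrad with two equal adjacent arguments lies in $J$, so tetrads are alternating modulo $J$, and
\[
[y,z] \cdot [y_1,z_1] \equiv 4\{y,z,y_1,z_1\}.
\]
For $k,l,m \in L$, applying the derivation $\ad m$ shows that
\begin{equation}\label{invariance}
k \cdot l \equiv 0 \quad\Longrightarrow\quad [m,k] \cdot l \equiv - k \cdot [m,l].
\end{equation}
We also use the fact that a multilinear function vanishes if it is symmetric in one pair of arguments and
skew in an overlapping pair.
Put $k = [a,b]$ and $V = \delta J$.

\emph{Step 1.} Direct expansion gives
\begin{align*}
k \cdot [\delta y,z] - k \cdot [\delta z,y] &= [k^2,[y,z]] \equiv 0, \\
k \cdot [\delta y,y] &= k^2 \cdot y^2 - 2(\delta y)^2 - 2yk^2y \equiv 0 .
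\end{align*}
Hence $k \cdot [V,J] \subseteq J$.

\emph{Step 2.} Let $p,q \in V$ and $m = [y,z]$.
Both $[p,q]$ and $[m,[p,q]]$ lie in $[V,J]$, so \eqref{invariance} gives $\delta m \cdot [p,q] \equiv 0$.
Since $\delta m = [\delta y,z] - [\delta z,y]$, the tetrad $\{\delta y,z,\delta y_1,q\}$ is symmetric in $y,z$
modulo $J$. It is skew in $y,y_1$.
So tetrads with three arguments in $V$ lie in $J$.

\emph{Step 3.} From $[p^2,y] = [p,p \cdot y]$ we obtain
\begin{equation}\label{square}
\{p^2,y,q,z\} \equiv \{p,p \cdot y,q,z\}.
\end{equation}
Taking $p,q,z \in V$ and linearizing in $p$, we see that tetrads with two arguments in $V$ and a third in
$V \cdot V$ lie in $J$.
Now take $p = \delta^2 c$, $q = \delta c$, and arbitrary $y,z$.
Then $p \cdot y = \delta(\delta c \cdot y) - \delta c \cdot \delta y \in V + V \cdot V$, so both sides of
\eqref{square} lie in $J$. Thus $r \cdot L \subseteq J$.

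\emph{Step 4.} By \eqref{invariance}, $[r,[y,z]] \cdot L \subseteq J$.
Hence $\{[r,y],z,y_1,z_1\}$ is symmetric in $y,z$ modulo $J$. It is skew in $z,y_1$, so it lies in $J$.
\end{proof}

\subsection{Five indecomposable elements}

Fix $x \in X$. Put $l_1 = x$ and $l_{m+1} = x \bullet l_m$.
From now on $r = r(l_1,l_3,l_5) \in [P,P]$; it has degree 35.
Since $[[P,P],P'] \subseteq P'$, we can define $w_1,\dots,w_5 \in P$ by
\begin{equation}\label{seeds}
w_i' = [\, r, [\, r, \ x' \cdot l_{83-2i} \,]\,].
\end{equation}
Their degrees $d_1,\dots,d_5$ are $152, 150, 148, 146, 144$, with sum 740.
By Lemma \ref{eater}, a tetrad of elements of $\widehat P$ lies in $\widehat P$ whenever one argument is
some $w_i'$.

\begin{lemma}\label{indecomposable}
In $D$, neither the $l_m$ with $m$ odd nor the $w_i$ belong to $D^2$.
\end{lemma}

\begin{proof}
Take anticommuting elements $e_1,e_2$ of square 1, the alphabet $\{c,\bar c\}$, $\varphi = 0$, and
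$\Phi(x) = e_1 \otimes c + e_2 \otimes \bar c$.
The coefficient of a word in $\Phi(l_m)$ is the left-normed Jordan product of the corresponding $e_i$.
For $c^j \bar c$ this is a multiple of $e_2$, equal to $2^j e_2$ when $j$ is even, and a further letter $c$
makes it zero.
So for $m$ odd and $\xi = (\ad c)^{m-1} \bar c$ we have $\ell_\xi \Phi(l_m) = 2^{m-1} e_2$.
By Lemma \ref{ree}, $l_m \notin D^2$.

Fix $i$, and put $m = 83-2i$ and $a = l_m$. Then $m \ge 73$ and $d_i = m + 71 < 2m$.
Choose homogeneous free generators of the associative algebra $D$ which include $l_1,l_3,l_5,a$.
Then $r \ne 0$, because $(\delta^2 l_5)^2\, \delta l_5$ and $\delta l_5\, (\delta^2 l_5)^2$ have different
leading words for the lexicographic order with $l_1 > l_3 > l_5$.
By Lemma \ref{free}, $D'$ has a basis consisting of the $u y' v$, where $y \in X$ and $u,v$ are possibly empty
words in the generators.
If $b$ is a generator, then $b'$ involves only generators of smaller degree.

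Suppose that $w_i \in D^2$.
Since $w_i'$ involves $a$, the element $w_i$ involves a generator of degree at least $m$.
Let $b$ be one of largest degree.
The terms of $w_i$ containing $b$ form a sum $\sum u_j b v_j$ with $\deg u_j + \deg v_j < m$, and
$\Omega = \sum u_j \otimes v_j \in D_+ \otimes D_+$ is nonzero of positive degree.
With $1' = 0$, the terms of $w_i'$ containing $b$ are $\sum (u_j' b v_j + u_j b v_j')$.
If $b \ne a$, then \eqref{seeds} gives $\sum u_j' \otimes v_j = 0$ and $\sum u_j \otimes v_j' = 0$.
Priming is injective on $D$, so $\Omega = 0$, which is false.
Hence $b = a$, and \eqref{seeds} gives
\begin{align*}
\textstyle\sum u_j' \otimes v_j &= r^2x' \otimes 1 - 2rx' \otimes r + x' \otimes r^2, \\
\textstyle\sum u_j \otimes v_j' &= r^2 \otimes x' - 2r \otimes x'r + 1 \otimes x'r^2 .
\end{align*}
The component of $\Omega$ of bidegree $(1,70)$ is nonzero by the first equation and zero by the second.
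This is a contradiction.
\end{proof}

\subsection{Transport of tetrads}

Fix $n \ge 1$. We treat two cases together; they lead to parts (a) and (b) of Theorem \ref{main}.
Each comes with a list of pairs of variables.
\begin{itemize}
\item \emph{Case A:} $X = \{x\}$, with the single pair $(u_1,v_1) = (x,x)$.
\item \emph{Case B:} $X = \{x,u_1,v_1,\dots,u_n,v_n\}$, with the $n$ pairs $(u_j,v_j)$.
\end{itemize}
In this subsection we complete all algebras with respect to degree, and adjoin a unit when needed.

\begin{lemma}\label{auto}
There is a continuous automorphism $\alpha$ of $\widehat T$ such that $\alpha(\widehat P) \subseteq \widehat P$,
and $\alpha - 1$ takes values in $T'$ and raises degrees by positive even amounts.
The map induced on $\widehat D$ is $1 + \ad h$, where $h = \sum_j [v_j',u_j]$.
\end{lemma}

\begin{proof}
For a pair $(u,v)$ put $b = 1 + 2v'u$ and $\bar b = 1 + 2uv'$.
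Then $b \bar b = 1 + 2v' \cdot u + 4v'u^2v'$ lies in $1 + P'$.
So does $s = (b \bar b)^{-1/2}$, defined by the binomial series, whose coefficients lie in $\mathbb Z[1/2]$.
The inverse of $sb$ is $\bar b s$. For $y \in \widehat P$ we have
\[
b y \bar b = y + 2(v'uy + yuv') + 4v'(uyu)v' \in \widehat P ,
\]
so conjugation by $sb$ maps $\widehat P$ into itself.
The element $sb - 1$ lies in $T'$ and has only components of positive even degree. Its image in $\widehat D$
is $[v',u]$, because $D'D' = 0$.
Let $\alpha$ be the composite of these conjugations over all pairs.
\end{proof}

By recursion on degree, the equations
\[
W_i' = w_i' + (\alpha - 1)(W_i) \qquad (1 \le i \le 5)
\]
have unique solutions $W_i \in P$. With subscripts modulo 5, put
\[
\Theta_i = \{W_{i+1},W_{i+2},W_{i+3},W_{i+4}\} \in T .
\]
For $j \ge 0$, let $W_{i,j}$ be the component of $W_i$ of degree $d_i + 2j$, and $\Theta_{i,j}$ the component
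of $\Theta_i$ of degree $740 - d_i + 2j$. There are no other components, and $W_{i,0} = w_i$.

\begin{lemma}
Every $\Theta_{i,j}$ belongs to $P$.
\end{lemma}

\begin{proof}
The homomorphism $a \mapsto a + a'$ sends $W_k$ to $\alpha(W_k) + w_k'$. Applying it to $\Theta_i$ gives
\begin{equation}\label{flow}
\Theta_i' = (\alpha - 1)(\Theta_i) + S_i ,
\end{equation}
where $S_i$ is a sum of tetrads of elements of $\widehat P$, each with some $w_k'$ as an argument.
Thus $S_i \in \widehat P$. Since $\alpha - 1$ raises degrees and preserves $\widehat P$, the claim follows by
induction on $j$.
\end{proof}

Choose homogeneous expressions for the $W_{i,j}$ and $\Theta_{i,j}$ in terms of $X$, $\circ$ and $\bullet$.
With these expressions, form the following polynomial of degree $2n + 741$:
\[
f_n = \sum_{i=1}^5 \sum_{j=0}^n
\Big( (x \bullet \Theta_{i,j}) \bullet W_{i,n-j} - (x \bullet W_{i,n-j}) \bullet \Theta_{i,j} \Big).
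\]

\begin{proposition}\label{identity}
The polynomial $f_n$ belongs to $\Ipost$. After deleting the terms containing $\circ$, it belongs to $\Ipre$.
\end{proposition}

\begin{proof}
In $\widehat T$ we have $\big((x \bullet a) \bullet b - (x \bullet b) \bullet a\big)' = [x',[a,b]]$.
So it suffices to show that $\sum_i [\Theta_i,W_i] = 0$.
In this sum each cyclic shift of $W_1W_2W_3W_4W_5$, and of its reverse, occurs once with each sign.
\end{proof}

\section{A linear form on the free dendriform algebra}\label{form}

In this section we construct a linear form $\mu$ which is nonzero on $\Theta_{5,n} \in D^2$, but which on
short $\bullet$-expressions agrees with a form vanishing on associative products.

\subsection{Loops in a Clifford algebra}

Let $K$ be the unital algebra generated by a central element $\eta$ and six pairwise anticommuting elements
$e_1,e_2,e_3,\theta_1,\theta_2,\theta_3$, with $e_i^2 = 1$ and $\theta_i^2 = \eta^2 = 0$.
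Put $\theta = \theta_1\theta_2\theta_3$ and
\[
B = \spn(1,e_i), \quad I = \spn(\eta,\eta e_i,\theta_i,\eta\theta_i), \quad
N = \spn(\eta e_i \theta,\ \eta e_ie_j \theta \mid i \ne j).
\]
Then $J = B \oplus I \oplus N$ is a Jordan subalgebra of $K$, in which $B$ is a subalgebra, $I$ and $N$ are
ideals, and $N \cdot N = 0$.
To check $B \cdot N \subseteq N$, use $e_i \cdot (\eta y \theta) = \eta [e_i,y] \theta$ for a product $y$ of the $e_j$.
Let $\kappa\colon K \to \F$ be the sum of the coefficients of $\eta e_1\theta$ and $\eta e_2\theta$ in the
monomial basis. It vanishes on $B \oplus I$.

By Lemmas \ref{free} and \ref{indecomposable}, the associative algebra $D$ has a free generating set which
consists of homogeneous eigenvectors of $*$ and contains $w_1,\dots,w_5$.
Let $\lambda\colon D \to \F$ take the coefficient of the one-letter word $w_5$.
Then $\lambda(D^2) = 0$, and $\lambda$ vanishes outside degree 144.
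Define a homomorphism $\varphi\colon D \to K$ by
\[
w_1 \mapsto \eta e_3, \qquad w_2 \mapsto \theta_1, \qquad w_3 \mapsto \theta_2, \qquad w_4 \mapsto \theta_3,
\]
sending the other free generators to 0.
The four images generate an exterior algebra, so $\varphi$ vanishes in degrees above
$d_1 + \dots + d_4 = 596$. It also vanishes on $X$.
It carries $*$ to reversal, which acts by $-1$ on exterior products of length 2 and 3. Hence
\begin{equation}\label{initial}
\varphi(G) \subseteq \spn(\eta e_3,\theta_1,\theta_2,\theta_3,\eta e_3\theta) \subseteq I \oplus N .
\end{equation}

Take the alphabet $\CC = \{c_1,\bar c_1,\dots,c_n,\bar c_n\}$, and call $c_j,\bar c_j$ \emph{partners}. Put
\[
\sigma_j = c_j \bar c_j - \bar c_j c_j, \qquad
\xi = [\sigma_n,[\sigma_{n-1},\dots,[\sigma_2,\sigma_1]\dots]], \qquad \ell = \ell_\xi .
\]
Attach anticommuting vectors to partners as follows:
\[
e(c_1) = e_3, \quad e(\bar c_1) = e_2, \qquad e(c_j) = e_2, \quad e(\bar c_j) = e_1 \quad (j \ge 2).
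\]
For a map $\chi\colon \CC \to X$, let $\Phi_\chi \colon D \to K \otimes \Sh$ be the map of Lemma \ref{develop}
determined by $\varphi$ and
\begin{equation}\label{generators}
\Phi_\chi(y) = \sum_{\chi(c) = y} e(c) \otimes c \qquad (y \in X).
\end{equation}
By \eqref{initial} and Lemma \ref{develop}, $\Phi_\chi(G) \subseteq J \otimes \Sh$.

\begin{definition}\label{mudef}
In Case A there is only one $\chi$, and we put $\mu = \kappa\ell\Phi_\chi$.
In Case B, for $\pi \in S_n$ let $\chi_\pi(c_j) = u_j$ and $\chi_\pi(\bar c_j) = v_{\pi(j)}$, and put
$\mu = \sum_\pi \sgn(\pi)\, \kappa\ell\Phi_{\chi_\pi}$.
\end{definition}

\subsection{Cancellation on rooted trees}

A \emph{linear extension} of a rooted tree or forest is a word listing each vertex once, with every child
before its parent.

\begin{lemma}\label{cancel}
Let $\omega$ be the sum of the linear extensions of a rooted tree with vertex set $\CC$.
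If some childless vertex is not the partner of its parent, then $\ell(\omega) = 0$.
\end{lemma}

\begin{proof}
Let $c$ be such a vertex.
In each word occurring in $\xi$, the letter $c$ is adjacent to its partner, and exchanging them changes the
sign of the coefficient.
Neither of the two is the parent of the other, so the exchange preserves the property of being a linear
extension. The contributions cancel in pairs.
\end{proof}

\begin{lemma}\label{cherry}
Evaluate a $\bullet$-monomial in $(J/I) \otimes \Sh$, taking one argument to be a constant from $N$ and the
others of the form $e(c) \otimes c$.
Then $\ell$ annihilates the result unless each letter of $\CC$ is used exactly once and no submonomial is a
product of two nonconstant arguments.
\end{lemma}

\begin{proof}
The first condition is necessary because $\xi$ is multilinear. Assume that it holds.
If the constant is a left factor, the value is 0, so assume that it is a right factor.
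Associate to the monomial $(\cdots(y \bullet m_1) \cdots) \bullet m_k$, where $y$ is an argument, the tree with
root $y$ whose branches are the trees of $m_1,\dots,m_k$.
Delete the childless vertex carrying the constant.
By induction the value is $b \otimes \omega$, where $b$ is the same monomial computed with the Jordan
product, and $\omega$ is the sum of the linear extensions of the tree.
A product of two nonconstant arguments corresponds to a childless vertex and its parent.
If they are partners, their vectors have Jordan product 0, so $b = 0$.
Otherwise $\ell(\omega) = 0$ by Lemma \ref{cancel}.
\end{proof}

\subsection{The value on a transported tetrad}

\begin{proposition}\label{nonzero}
We have $\mu(\Theta_{5,n}) \ne 0$.
\end{proposition}

\begin{proof}
Let $\Phi = \Phi_\chi$.
Modulo the ideal $\eta\theta K \otimes \Sh$, each element of $J \otimes \Sh$ is a scalar plus a vector.
Here scalars belong to $\Sh[\eta]$, and vectors are their combinations with the $e_i,\theta_i$.
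Double commutators of such elements are vectors, and squares of vectors are scalars.
Hence $\Phi(r) \in \eta\theta K \otimes \Sh$.
This ideal has square zero, so \eqref{seeds} gives $\Phi_c(w_i') = 0$ for all $c$ and $i$.

Apply $\Phi_c$ to the homogeneous components of \eqref{flow}. With $\Theta_{5,-1} = 0$, we get
\[
\partial_c \Phi(\Theta_{5,j}) = \sum_p \big[\, [e(c),e(p)] \otimes p,\ \Phi(\Theta_{5,j-1}) \,\big].
\]
The sum is over letters $p$ such that $(p,c)$ is \emph{admissible}, meaning that $(\chi(p),\chi(c))$ is one of
the pairs $(u_k,v_k)$.
The constant term of $\Phi(\Theta_{5,j})$ is $2\eta e_3\theta$ for $j = 0$, and is 0 for $j > 0$ by degree.
Therefore
\[
\Phi(\Theta_{5,n}) = \sum \ad\,[e(q_n),e(p_n)] \cdots \ad\,[e(q_1),e(p_1)]\,(2\eta e_3\theta) \otimes \omega_n ,
\]
summed over all sequences of $n$ admissible pairs $(p_j,q_j)$, where $\omega_0$ is the empty word and
$\omega_j = (\omega_{j-1} \sh p_j)\, q_j$.

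Only sequences with distinct letters survive $\ell$.
For these, $\omega_n$ is the sum of the linear extensions of the tree in which $q_j$ is the parent of $p_j$ and
of $q_{j-1}$.
By Lemma \ref{cancel} we may assume that $\{p_j,q_j\} = \{c_{\tau(j)},\bar c_{\tau(j)}\}$ for some $\tau \in S_n$.
The only linear extension with all partners adjacent is then $p_1q_1 \cdots p_nq_n$.
When $p_j = c_{\tau(j)}$ for all $j$, its coefficient in $\xi$ is the coefficient $\xi_\tau$ of
$\sigma_{\tau(1)} \cdots \sigma_{\tau(n)}$.
Exchanging $p_j$ and $q_j$ changes the sign of both this coefficient and $[e(q_j),e(p_j)]$.

Put $\beta_j = [e(\bar c_j),e(c_j)]$ and $\beta = [\beta_n,\dots,[\beta_2,\beta_1]\dots]$.
Reversal multiplies a Lie polynomial of degree $n$ by $(-1)^{n-1}$, so
\begin{align*}
\ell\Phi(\Theta_{5,n})
&= M \sum_\tau \xi_\tau \ad \beta_{\tau(n)} \cdots \ad \beta_{\tau(1)} (2\eta e_3\theta) \\
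&= (-1)^{n-1} M\, [\beta, 2\eta e_3\theta].
\end{align*}
Here $M$ counts the ways to order each pair of partners admissibly.
In Case A, $M = 2^n$. In Case B, $M = 1$ for $\chi_{\mathrm{id}}$ and $M = 0$ for the other $\chi_\pi$.

Finally, $\beta_1 = 2e_2e_3$ and $\beta_j = 2e_1e_2$ for $j \ge 2$.
From $[e_1e_2,e_2e_3] = 2e_1e_3$ and $[e_1e_2,e_1e_3] = -2e_2e_3$ we obtain
$\beta = \pm 2^{2n-1} e_ie_3$ with $i \in \{1,2\}$.
Since $[e_ie_3,\eta e_3\theta] = 2\eta e_i\theta$, the value $\mu(\Theta_{5,n})$ is a power of 2 up to sign.
\end{proof}

\subsection{The values on short expressions}\label{short}

Let $Z$ be a finite set and $\nu\colon D(Z) \to D(X)$ a dendriform homomorphism with $\nu(Z) \subseteq G$.
There is no restriction on the degrees of the elements $\nu(z)$.
Let $Q_\chi\colon D(Z) \to K \otimes \Sh_{>0}$ be the dendriform homomorphism with
\[
Q_\chi(z) = \Phi_\chi(\nu z) - \varphi(\nu z) \qquad (z \in Z).
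\]
Define $\mu_\nu\colon D(Z) \to \F$ by replacing $\Phi_\chi$ with $Q_\chi$ in Definition \ref{mudef}.
By Lemma \ref{ree}, $\mu_\nu$ vanishes on $D(Z)^2$.

\begin{proposition}\label{local}
We have $\mu(\nu g) = \mu_\nu(g)$ for all $g \in G(Z)$ of degree at most $2n$.
In Case B, if $|Z| < n$, this holds for all $g \in G(Z)$.
\end{proposition}

\begin{proof}
Work modulo $I \otimes \Sh$, identifying $J/I$ with $B \oplus N$. By \eqref{initial}, $\varphi$ now maps $G$ to $N$.
For a $\bullet$-monomial $m$ in $Z$ put $R(m) = \Phi_\chi(\nu m) - Q_\chi(m)$.
Then $R(z) = \varphi(\nu z)$.
Lemma \ref{develop} and $N \cdot N = 0$ show inductively that $R(m) \in N \otimes \Sh$ and
\[
R(m_1 \bullet m_2) = \varphi\nu(m_1 \bullet m_2) + R(m_1) \bullet Q_\chi(m_2) + Q_\chi(m_1) \bullet R(m_2).
\]
Thus $R(m)$ is a sum over the occurrences of submonomials $m_0$ in $m$.
The term for $m_0$ is obtained by replacing $m_0$ with the constant $\varphi(\nu m_0) \in N$, and each
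remaining argument $z$ with $Q_\chi(z)$.

Since $N \cdot N = 0$, only the component of $Q_\chi(z)$ in $B \otimes \Sh$ matters in this term.
By Lemma \ref{develop} and \eqref{initial}, that component is found by writing $\nu z$ as a $\bullet$-polynomial
in $X$ and substituting \eqref{generators}.
Every monomial of degree at least 2 contains a product of two variables, and so contributes nothing to
$\ell R(m)$, by Lemma \ref{cherry}.
In computing $\ell R(m)$ we may therefore replace $Q_\chi(z)$ with
\[
\sum_{c \in \CC} t_{\chi(c)}(z)\, e(c) \otimes c ,
\]
where $t_y(z)$ is the coefficient of $y \in X$ in the linear part of $\nu z$.

Each of the $2n$ letters must be used exactly once.
So $m$ must have $2n$ arguments outside $m_0$, which is impossible if $\deg m \le 2n$.
For arbitrary $m$, the same condition shows that $\ell R(m)$ is a multilinear function of the $2n$ vectors
$t_{\chi(c)} \in \F^Z$, and this function does not depend on $\chi$.
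The sum over $\pi$ in Case B alternates it in $n$ of these vectors, giving 0 when $|Z| < n$.
\end{proof}

\begin{lemma}\label{gamma}
There is a linear form $\gamma$ on $D(Z)$ with $\gamma(fg) = \lambda(\nu f)\, \mu_\nu(g)$ for all $f,g \in D(Z)$.
\end{lemma}

\begin{proof}
We give a construction that will also serve in \S\ref{matrixsection}.
Let $K_1 = K \times K$ with the associative product $(a,b)(a_1,b_1) = (aa_1,ba_1)$.
Then $\varphi_1(f) = (0,\lambda(f))$ defines a homomorphism $D \to K_1$.
Consider the dendriform homomorphism
\begin{equation}\label{gammamap}
D(Z) \to \Path(\varphi_1), \qquad z \mapsto \big( \nu z,\ (Q_\chi(z),\lambda(\nu z)) \big).
\end{equation}
It has the form $f \mapsto (\nu f, (Q_\chi(f),\Gamma_\chi(f)))$, where $\Gamma_\chi(f)(0) = \lambda(\nu f)$ and
$\Gamma_\chi(fg) = \Gamma_\chi(f) Q_\chi(g)$.
By Lemma \ref{ree}, $\ell\Gamma_\chi(fg) = \lambda(\nu f)\, \ell Q_\chi(g)$.
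Define $\gamma$ by replacing $\Phi_\chi$ with $\Gamma_\chi$ in Definition \ref{mudef}.
\end{proof}

\section{Nonexistence of a finite basis}\label{test}

\subsection{The test algebras}

Let $\Lambda$ be the unital exterior algebra on $\zeta_1,\zeta_2$, and for $g \in G$ put
$\rho(g) = \lambda(g)\zeta_1 + \mu(g)\zeta_2$.

\begin{definition}
The \textbf{test algebra} is $C_n = G \oplus \Lambda$, with $\circ = 0$ and
\[
(g,y) \bullet (g_1,y_1) = (g \bullet g_1,\ y\rho(g_1)).
\]
\end{definition}

Theorem \ref{main} follows from Proposition \ref{identity} and the next result.

\begin{proposition}\label{testprop}
Let $\Id$ be $\Ipre$ or $\Ipost$.
\begin{enumerate}
\item[(i)] $C_n$ does not satisfy $f_n$.
\item[(ii)] $C_n$ satisfies every member of $\Id$ of degree at most $2n+1$. In Case B it also satisfies
every member of $\Id$ in fewer than $n$ variables.
\item[(iii)] $\widehat C_n$ is a special Jordan algebra. Hence $C_n$ satisfies the splittings of all identities of
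special Jordan algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Substitute $(x,1)$ for $x$, and $(y,0)$ for any other variable $y$.
The $\Lambda$-component of $f_n$ is $\sum_{i,j} [\rho(\Theta_{i,j}),\rho(W_{i,n-j})]$.
We have $\lambda(\Theta_{i,j}) = 0$, since $\Theta_{i,j} \in D^2$.
By degree, $\lambda(W_{i,j}) = 0$ except for $\lambda(W_{5,0}) = 1$.
The sum is therefore $-2\mu(\Theta_{5,n})\zeta_1\zeta_2$, which is nonzero by Proposition \ref{nonzero}.

(ii) Deleting the terms containing $\circ$ maps $\Ipost$ into $\Ipre$, so we need only consider $\bullet$.
Let $f$ be any $\bullet$-polynomial in variables $Z$ which satisfies one of the two bounds.
Write $f$ as a linear combination of monomials $(\cdots(z \bullet m_1)\cdots) \bullet m_k$ with $z \in Z$ and $k \ge 0$.
For each $z$, keep the terms beginning with $z$, and replace each of these monomials by the associative
product $m_1 \cdots m_k$. Call the result $F_z \in D(Z)_+$.

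Any substitution in $C_n$ has the form $z \mapsto (\nu z,y_z)$, with $\nu$ as in \S\ref{short}.
We claim that the value of $f$ is
\begin{equation}\label{value}
\Big( \nu f,\ \sum_z y_z H(F_z) \Big),
\end{equation}
where $H\colon D(Z)_+ \to \Lambda$ is the linear map with $H(1) = 1$ and
\[
H(F) = \lambda(\nu F)\zeta_1 + \mu_\nu(F)\zeta_2 + \gamma(F - F^*)\zeta_1\zeta_2 \qquad (F \in D(Z)).
\]
We must check that $H(m_1 \cdots m_k) = \rho(\nu m_1) \cdots \rho(\nu m_k)$.
Proposition \ref{local} applies to every $m_i$, and $m_i^* = m_i$. This settles $k = 1$, and $k = 0$ is clear.
For $k = 2$, Lemma \ref{gamma} shows that both sides equal
\[
\big( \lambda(\nu m_1)\mu_\nu(m_2) - \lambda(\nu m_2)\mu_\nu(m_1) \big)\zeta_1\zeta_2 .
\]
For $k \ge 3$ both sides vanish. This proves \eqref{value}.

In $\widehat{D(Z)}$ we have $f' \equiv \sum_z z'F_z$ modulo $D(Z)D(Z)'$.
If $f \in \Ipre$, then $f = 0$ in $D(Z)$, so every $F_z$ is 0 by Lemma \ref{free}(i). Hence \eqref{value} vanishes.

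(iii) Proposition \ref{local}, applied to $g = z_1 \cdot z_2$, gives $\mu(G \cdot G) = 0$.
Hence $\rho(g \cdot g_1) = 0 = \rho(g) \cdot \rho(g_1)$ for $g,g_1 \in G$.
Let $A = \Lambda \times \Lambda \times \Lambda$ with the associative product
$(a,b,c)(a_1,b_1,c_1) = (aa_1,ba_1,ca_1)$.
By Definition \ref{splitdef}, the injective map
\[
\widehat C_n \to \widehat D \times A, \qquad (g,y) + (g_1,y_1)' \mapsto \big( g + g_1',\ (\rho(g),y,y_1) \big)
\]
preserves Jordan products.
\end{proof}

\subsection{Consequences for operads and Rota--Baxter algebras}\label{consequences}

\begin{corollary}
Let $\F$ have characteristic $0$.
The suboperad of the dendriform operad generated by $\bullet$, and the suboperad of the tridendriform operad
generated by $\circ,\bullet$, are not finitely presented.
For every $m \ge 4$, each has a relation of arity between $m$ and $m+740$ which does not follow from relations
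of lower arity.
Neither is obtained from the corresponding splitting of the operad of special Jordan algebras by imposing
finitely many relations.
\end{corollary}

\begin{proof}
In characteristic 0, identities are equivalent to their linearizations.
Choose $n$ with $2n+2 \in \{m,m+1\}$, and take a member of $\Id$ of least degree that fails in $C_n$.
Its degree lies between $2n+2$ and $2n+741$. The other statements follow from Theorem \ref{main}.
\end{proof}

For the associative operad, the operation $ab+ba$, and either splitting, the conjecture of \cite[\S7.2]{BBM}
asserts that no relations at all need to be imposed. It is therefore false.

\begin{corollary}
Fix $k \in \{0,1\}$, and consider associative algebras with a linear operator $R$ such that
$R(a)R(b) = R(aR(b) + R(a)b + kab)$.
Their identities in the operations $a \cdot b$ and $R$ have no finite basis.
\end{corollary}

\begin{proof}
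On any double define $R(a') = a$ and $R(a) = -ka$.
This is such an operator on the double of a dendriform algebra if $k = 0$, and of a tridendriform algebra if $k = 1$.
Hence each identity under consideration, evaluated on elements $y_i + z_i'$, amounts to two members of $\Ipre$
or $\Ipost$ of no greater degree.
So any finitely many of them hold in $\widehat C_n$ for large $n$.

Conversely, $a \prec b = aR(b)$, $a \succ b = R(a)b$, $a \curlywedge b = kab$ is a tridendriform structure.
Thus $f_n$, with $a \bullet b = a \cdot R(b)$ and $a \circ b = k\, a \cdot b$, is one of the identities under
consideration. It fails on $C_n' \subseteq \widehat C_n$, where these operations are those of $C_n$.
\end{proof}

\section{Matrices of a fixed size}\label{matrixsection}

In this section we prove Theorem \ref{matrices}. We assume characteristic 0 and use Case A.
Let $\mathcal M_s$ be $M_s(\F[t])$ with the dendriform operations $f \prec g = f\int_0^t g$ and
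$f \succ g = (\int_0^t f) g$.

A dendriform algebra is \emph{Zinbiel} if $a \prec b = b \succ a$.
The free Zinbiel algebras are the algebras $\Sh_{>0}$ \cite{Loday95}.
In characteristic 0 every proper subvariety of Zinbiel algebras is nilpotent \cite{NU}, so $\mathcal M_1$
generates the whole variety.
If $A$ is associative and $S$ is Zinbiel, then $A \otimes S$ is dendriform.
On this algebra a multilinear dendriform polynomial has the form $\sum_j g_j \otimes m_j$, where the $g_j$ are
associative polynomials and the $m_j$ are linearly independent multilinear Zinbiel polynomials.
It vanishes on $\mathcal M_s$ exactly when all $g_j$ vanish on $M_s(\F)$. Consequently:
\begin{itemize}
\item the algebras $M_s(\F) \otimes \Sh_{>0}$, over all alphabets, together have the same identities as $\mathcal M_s$;
\item $A \otimes S$ satisfies the identities of $\mathcal M_s$ whenever $\dim A < s$.
\end{itemize}

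Put $d = 596$, and let $\bar D$ be the quotient of $D = D(x)$ by the components of degree above $d$.
The maps $\varphi,\varphi_1$ of \S\ref{form} induce $\bar\varphi\colon \bar D \to K$ and
$\bar\varphi_1\colon \bar D \to K_1$. These do not depend on $n$.

\begin{lemma}\label{bounded}
There is an integer $s_1$ such that, for every alphabet $\CC$, both $\Path(\bar\varphi)$ and $\Path(\bar\varphi_1)$
satisfy all dendriform identities of $\mathcal M_{s_1}$.
\end{lemma}

\begin{proof}
Let $\psi\colon \bar D \to A$ be either map.
Let $U$ be the nonunital free product of the associative algebras $D$ and $A$, modulo the components of degree
above $d$ in $x$.
Then $\psi$ and the identity of $A$ induce a surjection $U \to A$.
For $\bar\varphi$, this holds because $\varphi$ preserves the grading of $K$ given by $\deg e_i = 0$,
$\deg\eta = d_1$, $\deg\theta_i = d_{i+1}$, and $K$ vanishes above degree $d$.
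For $\bar\varphi_1$, it holds because the image lies in an ideal of square zero.
Thus $\Path(\psi)$ is a quotient of $\Path(\bar D \to U)$.

Let $Y = \{y_1,\dots,y_d\}$.
Let $V$ be the nonunital free product of $A$ and the free associative algebra on $Y$, modulo the components of
degree above $d$ in $Y$. It is finite-dimensional.
The dendriform homomorphism $\bar D \to V \otimes \Sh(Y)_{>0}$ with $x \mapsto \sum_i y_i \otimes y_i$, together
with $a \mapsto a \otimes 1$ on $A$, induces a homomorphism $\iota\colon U \to V \otimes \Sh(Y)$.

We claim that $\iota$ is injective.
A basis of $U$ consists of alternating products of binary trees and basis elements of $A$.
Fix the factors from $A$ and the sizes of the trees, and let $v \in V$ be obtained by replacing the trees with
successive segments of $y_1y_2\cdots y_d$ of those sizes.
Only basis elements with these data contribute to the coefficient of $v$.
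Each contributes the sum of the linear extensions of its forest, with vertices labelled $y_1,y_2,\dots$ from left
to right.
A binary tree so labelled is recovered recursively from any linear extension, whose last letter is its root.
So these sums have disjoint supports, proving the claim.

It follows that $\iota$ embeds $\Path(\bar D \to U)$ in $V \otimes S$, where $S$ is the Zinbiel algebra
$\Path(\Sh(Y)_{>0} \hookrightarrow \Sh(Y))$.
Take $s_1$ greater than $\dim V$ for both choices of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrices}]
Let $s > s_1$.
Let $\bar G$ be the image of $G$ in $\Path(\bar\varphi)$ under $g \mapsto (g,\Phi_\chi(g))$.
Both $\lambda$ and $\mu$ factor through $\bar G$.
So $\bar C_n = \bar G \oplus \Lambda$ is a quotient of $C_n$, and $f_n$ still fails in it.
It suffices to show that $\bar C_n$ satisfies every identity $f$ of $(\mathcal M_s,\bullet)$ of degree at most $2n+1$.
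Indeed, a finite basis of a variety as in the theorem would then hold in $\bar C_n$ for large $n$, and would imply $f_n$.

The value of $f$ is given by \eqref{value}. Its component in $\bar G$ vanishes by Lemma \ref{bounded}.

We show next that each $F_z$ has constant term 0 and is a dendriform identity of $\mathcal M_{s-1}$.
Give the variables arbitrary values $p$ in $M_{s-1}(\F) \otimes \Sh_{>0}$, placed in the lower right corner of
$M_s(\F)$.
Add $y \otimes c_0$ to the value of $z$, where $c_0$ is a new letter and $y$ is any matrix supported in the first
row, off the diagonal.
All the matrices involved have zero first column, so multiplying $y$ on the left by any of them gives 0.
Recall that $f' \equiv \sum_z z'F_z$ modulo $D(Z)D(Z)'$.
By Lemma \ref{develop}, applying $\partial_{c_0}$ to the equation $f = 0$ gives $yF_z(p) = 0$.
Since $y$ is arbitrary, $F_z(p) = 0$, as required.

Transposition shows that $F_z^*$ is also an identity of $\mathcal M_{s-1}$.
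The forms $\lambda\nu$, $\mu_\nu$ and $\gamma$ all factor through the dendriform homomorphism
$D(Z) \to \Path(\bar\varphi_1)$ induced by \eqref{gammamap}.
By Lemma \ref{bounded} they vanish on $F_z$ and $F_z^*$.
So $H(F_z) = 0$, and the second component of \eqref{value} vanishes too.
\end{proof}

\section{Concluding remarks}

\subsection{The source of the new identities}

The doubles of the test algebras are special Jordan algebras, so no identity of ordinary Jordan algebras
accounts for the $f_n$.
They arise because integration lets $\bullet$ produce tetrads which the Jordan product of $G$ cannot produce:
$\Theta_{5,n}$ lies in $G \cap D^2$, but $\mu$ separates it from $G \cdot G$.
Associative relations among such tetrads then become identities for $\bullet$.

\subsection{Two problems}

We have not tried to minimize the constant 741 or the matrix size.

\begin{problem}
Do $\Ipre$ and $\Ipost$ have new members in every sufficiently large degree?
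\end{problem}

\begin{problem}
Find the least $s$ for which $(M_s(\F[t]),\bullet)$ has no finite basis of identities.
\end{problem}

\end{document}
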